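# Complete loss of entanglement in moving frames for arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin entanglement of massive particles of any spin $j$, in isotropic wave packets, as seen by a moving observer. In the ultrarelativistic limit of fast observers and wide packets, the boost is shown to act on each spin as an explicit measure-and-prepare channel. It therefore separates that spin from every other system, whatever the initial spin state. No finite boost has this property. The two spins of a pair nevertheless become separable at finite Lorentz factors, for all initial spin states. The Lorentz factor that guarantees this is shown to be of order $j^2$, by matching upper and lower bounds.

---

The entanglement of two spins depends on the frame in which it is described [1]. Peres, Scudo and Terno [2] traced the frame dependence of a reduced spin state to the Wigner rotation, which varies across a wave packet. Gingrich and Adami [3] found numerically that a boost can remove the concurrence of a Bell state if the packets are wide enough. Lamata *et al.* [4] studied the distillability of boosted Werner states to leading order in the width. Moradi [5] applied their formulas to $\alpha|00\rangle+\sqrt{1-\alpha^2}|11\rangle$ and concluded that nothing distillable is left in the ultrarelativistic limit, for any $\alpha$. That conclusion rests on sending a contraction parameter $n$ to zero, a limit already called unphysical in [4].

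For spin $1/2$ the exact channel is now known to be a Pauli channel [6,7], to which the criteria for qubit channels apply [6,8]. For higher spin, Castro-Ruiz and Nahmad-Achar [9] treated sharp momenta. Hance and Campos Delgado [7] diagonalized the wave packet channel in a study of contextuality. We know of no separability result for this channel when $j\ge1$, where a positive partial transpose no longer implies separability.

In this letter we prove a corrected form of the statement of [5] for every spin and every initial spin state, with separability in place of nondistillability. We make no expansion in the width. We then determine the order of the Lorentz factor at which the loss becomes complete.

Consider two distinguishable particles of mass $M$ and spin $j\ge1/2$, and put $D=2j+1$. The initial state is

$$
\rho\otimes|g_a\rangle\langle g_a|\otimes|g_b\rangle\langle g_b| ,
$$

where $\rho$ is any state of the two spins. The packets are isotropic, meaning that $|g(\mathbf p)|^2$ depends only on $|\mathbf p|$. The Gaussians of [3–5] are examples. Spin means the canonical spin, as in [2–7].

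Let the boost have rapidity $\xi>0$ along $z$. Let $\cosh\delta=p_0/M$, and let $\vartheta$ be the polar angle of $\mathbf p$. The Wigner rotation is about an axis orthogonal to $z$ and $\mathbf p$, and its angle satisfies [3]

$$
\tan\frac\theta2=\frac{x\sin\vartheta}{1+x\cos\vartheta},\qquad x=\tanh\frac\xi2\,\tanh\frac\delta2 . \tag{1}
$$

It acts on the spin by

$$
U=e^{-i\varphi J_z}e^{-i\theta J_y}e^{i\varphi J_z},\qquad U_{km}=e^{-i(k-m)\varphi}d_{km}(\theta), \tag{2}
$$

where $d_{km}$ is the Wigner function of spin $j$. By isotropy, $\varphi$ is uniform and independent of $\theta$. After the momenta are traced out, the spin state is $(\Phi_a\otimes\Phi_b)(\rho)$. Each factor has the form $\Phi(X)=\mathbb E[UXU^\dagger]$, where $\mathbb E$ is the average over the packet, so

$$
\langle k|\Phi(|m\rangle\langle m'|)|k'\rangle=\delta_{k-m,\,k'-m'}\;\mathbb E[d_{km}d_{k'm'}]. \tag{3}
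$$

The distribution of $w=\cos^2(\theta/2)$ can be found exactly. Fix $x$ and an angle $h\in[0,\arcsin x]$, and put $h'=\arcsin(x^{-1}\sin h)$. By (1), $\theta/2>h$ is equivalent to $x\sin(\vartheta-h)>\sin h$, that is, to $h+h'<\vartheta<h+\pi-h'$. This event has probability $\cos h\cos h'$. Hence $w$ has the distribution function

$$
F_x(w)=\frac1x\sqrt{w(w-\eta)},\qquad \eta\le w\le1,\qquad \eta=1-x^2 . \tag{4}
$$

As $x\to1$, $w$ becomes uniform on $[0,1]$. We write $\Phi_\infty$ for the corresponding channel.

The density $F_x'$ vanishes below $\eta$ and is at least $1$ above $\eta$. It is thus obtained from the uniform density by moving a mass $\eta$. Averaging over $|\mathbf p|$ gives

$$
\Phi=\Phi_\infty+\epsilon\,(\Phi_+-\Phi_-),\qquad \epsilon=1-\tanh^2\frac\xi2\;\mathbb E\tanh^2\frac\delta2 , \tag{5}
$$

where $\Phi_\pm$ are random unitary channels. By the ultrarelativistic limit we mean $\epsilon\to0$. It requires both a fast observer and a wide packet.

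We now evaluate $\Phi_\infty$. Put

$$
C_m=\binom{2j}{j+m},\qquad t_{km}=\frac12\ln(C_kC_m).
$$

We need the following integral, valid for $k-m=k'-m'$:

$$
\int_0^1 d_{km}\,d_{k'm'}\,dw=\frac1D\,e^{-|t_{km}-t_{k'm'}|}. \tag{6}
$$

To prove it, use the symmetries $d_{km}=(-1)^{k-m}d_{mk}=d_{-m,-k}$ to arrange that $k\ge|m|$, $k'\ge|m'|$ and $k\ge k'$. For $k\ge|m|$ one has [10]

$$
d_{km}=(-1)^{k-m}\sqrt{\frac{C_m}{C_k}}\;(1-w)^{\frac{k-m}2}w^{\frac{k+m}2}\,p_{km}(w),\qquad \int_0^1d_{km}^2\,dw=\frac1D .
$$

Here $p_{km}(w)=P_{j-k}^{(k-m,\,k+m)}(2w-1)$ is a Jacobi polynomial, whose leading coefficient in $w$ is $C_k$. Apart from a constant, the integrand in (6) is

$$
(1-w)^{k'-m'}w^{k'+m'}\,\big[w^{k-k'}p_{km}\big]\,p_{k'm'} .
$$

The bracket has the same degree as $p_{k'm'}$, and the prefactor is the orthogonality weight of $p_{k'm'}$. The bracket may therefore be replaced by $(C_k/C_{k'})p_{k'm'}$. The integral then equals $D^{-1}e^{t_{km}-t_{k'm'}}$. By the Cauchy–Schwarz inequality it is at most $1/D$, so the exponent is not positive. This proves (6).

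The function $e^{-|t|}$ is the Fourier transform of the Cauchy distribution. This suggests introducing the unit vectors and probability measure

$$
|\kappa,\phi\rangle=\frac1{\sqrt D}\sum_{m=-j}^{j}C_m^{\,i\kappa/2}e^{im\phi}|m\rangle,\qquad d\lambda=\frac{d\kappa}{\pi(1+\kappa^2)}\,\frac{d\phi}{2\pi},
$$

with $\kappa\in\mathbb R$ and $0\le\phi<2\pi$. Then

$$
\boxed{\;\Phi_\infty(X)=D\int d\lambda\;\langle-\kappa,\phi|X|{-\kappa},\phi\rangle\;|\kappa,\phi\rangle\langle\kappa,\phi|\;} \tag{7}
$$

Indeed, for $X=|m\rangle\langle m'|$ the $(k,k')$ element of the right side is

$$
\frac1D\int d\lambda\;e^{i(k-m-k'+m')\phi}\,e^{i\kappa(t_{km}-t_{k'm'})},
$$

which agrees with (3) and (6).

The operators $D|{-\kappa},\phi\rangle\langle-\kappa,\phi|\,d\lambda$ integrate to the identity. So (7) is a measurement followed by a state preparation, and such a channel is entanglement breaking [11]. Together with (5), this gives our first result.

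**(I)** *For every $j$, the channel $\Phi_\infty$ is entanglement breaking. For any joint state $\rho$ of the spin and another system, $(\Phi\otimes\mathrm{id})(\rho)$ lies within trace distance $\epsilon$ of a separable state.*

The trace distance is half the trace norm of the difference. The bound does not depend on $j$ or on the other system.

The limit cannot be omitted from the first assertion. Take

$$
|\Omega\rangle=\alpha|j,j\rangle+\sqrt{1-\alpha^2}\,|{-j},-j\rangle,\qquad 0<\alpha<1,
$$

apply $\Phi$ to the first spin, and project that spin onto the levels $\pm j$. We have $d_{jj}=d_{-j,-j}=w^j$ and $d_{j,-j}^2=(1-w)^{2j}$. The partial transpose of the resulting two-qubit operator therefore contains the block

$$
\begin{pmatrix}(1-\alpha^2)\,\mathbb E(1-w)^{2j}&\alpha\sqrt{1-\alpha^2}\;\mathbb E\,w^{2j}\\[2pt] \alpha\sqrt{1-\alpha^2}\;\mathbb E\,w^{2j}&\alpha^2\,\mathbb E(1-w)^{2j}\end{pmatrix}.
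$$

For $x<1$, Eq. (4) gives $F_x(w)<w$ on $(0,1)$. Hence $\mathbb E\,w^{2j}>1/D>\mathbb E(1-w)^{2j}$, and the determinant is negative. A two-qubit state with a nonpositive partial transpose is distillable [12], so we obtain the second result.

**(II)** *For every $j$, every isotropic packet and every boost, $(\Phi\otimes\mathrm{id})(|\Omega\rangle\langle\Omega|)$ is distillable for all $0<\alpha<1$.*

Isotropy cannot be omitted from (I) either. Take an arbitrary distribution of directions $\hat{\mathbf p}$ and a boost along $\mathbf e$, and let $x\to1$, so that $\theta\to\vartheta$. The Choi matrix has entries $\mathbb E[U_{km}\overline{U_{k'm'}}]$. By (2), its partial transpose has the principal submatrix $\mathbb E[d_{k,-k'}^2]$, on the indices $m=-k$, $m'=-k'$.

Let $T$ be the diagonal tensor operator of rank $L$, with $1\le L\le2j$. Its entries obey $T_{-m}=(-1)^LT_m$, and $\mathrm{tr}(TUTU^\dagger)=P_L(\cos\theta)\,\mathrm{tr}\,T^2$. Testing the submatrix on the vector $(T_k)$ shows that an entanglement breaking limit requires

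$$
(-1)^L\,\mathbb E\,P_L(\hat{\mathbf p}\cdot\mathbf e)\ge0 .
$$

The left side averages to zero over $\mathbf e$. If the inequality holds for all $\mathbf e$, the multipole of order $L$ must therefore vanish. Thus *the limiting channel is entanglement breaking for all spins and all boost directions if and only if $\hat{\mathbf p}$ is uniformly distributed.*

We return to isotropic packets and let both spins be affected. To reach separability at a finite boost, we first show that for all unit vectors $\psi$ and $\chi$,

$$
\langle\chi|\Phi_\infty(|\psi\rangle\langle\psi|)|\chi\rangle\ge\mu,\qquad \mu=\frac1{2D^2}. \tag{8}
$$

Put $y_{km}=\bar\chi_k\psi_m$. By (3) and (6), the left side is

$$
\frac1D\sum_{k-m=k'-m'}y_{km}\,\bar y_{k'm'}\,e^{-|t_{km}-t_{k'm'}|}.
$$

At fixed $k-m$, the pairs $(k,m)$ and $(-m,-k)$ have the same $t$. We merge them by adding their $y$'s. The remaining values of $t$ decrease as $k+m\ge0$ increases. For neighbouring values, $q=e^{t_{k+1,m+1}-t_{km}}$ satisfies

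$$
q^2=\frac{(j-k)(j-m)}{(j+k+1)(j+m+1)}\le\frac{j-k}{j-k+1}\cdot\frac{j-m}{j-m+1}\le\Big(\frac j{j+1}\Big)^2 .
$$

The first inequality uses $k+m\ge0$. The second also uses that $\ln[v/(v+1)]$ is increasing and concave.

The inverse of the matrix $e^{-|t-t'|}$ is tridiagonal. It is the identity plus a contribution from each neighbouring pair, namely $q^2/(1-q^2)$ on the two diagonal entries and $-q/(1-q^2)$ on the two off-diagonal entries. Its absolute row sums are at most $1+2\max q/(1-q)\le D$. Hence the matrix $e^{-|t-t'|}$ is at least $1/D$ times the identity.

Finally, the sum of the squared moduli of the merged variables is at least

$$
\frac14\sum_{k,m}|y_{km}+y_{-m,-k}|^2=\frac12\Big(1+\Big|\sum_m\psi_m\chi_{-m}\Big|^2\Big)\ge\frac12 .
$$

This proves (8).

We now use a method of Filippov and Ziman and of Lami and Huber [13]. The tensor product of an entanglement breaking map and a positive map has only separable outputs, so one splits the channel into such products. Suppose that $\epsilon_a,\epsilon_b\le\mu/3$, and define

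$$
\mathcal T(X)=\mathrm{tr}(X)\,\mathbb 1,\qquad \Delta_i=\Phi_i-\Phi_\infty,\qquad \mathcal P=\Phi_\infty-\mu\mathcal T,\qquad \mathcal Q_i=\Delta_i+\frac\mu3\mathcal T,
$$

for $i=a,b$. The map $\mathcal P$ is positive by (8), and $\mathcal Q_i$ is positive by (5). Expanding shows that

$$
\begin{aligned}
\Phi_a\otimes\Phi_b={}&\Phi_\infty\otimes\big(\tfrac12\mathcal P+\mathcal Q_b\big)+\big(\tfrac12\mathcal P+\mathcal Q_a\big)\otimes\Phi_\infty+\frac\mu6\big(\mathcal P\otimes\mathcal T+\mathcal T\otimes\mathcal P\big)\\
&+\Big[\frac{\mu^2}3\,\mathcal T\otimes\mathcal T+\Delta_a\otimes\Delta_b\Big].
\end{aligned} \tag{9}
$$

Every term on the first line has separable outputs. For the bracket we use the theorem of Gurvits and Barnum [14]: a bipartite operator $\mathbb 1+X$ is separable if $X$ is Hermitian with Hilbert–Schmidt norm $\|X\|_2\le1$. By (5), $(\Delta_a\otimes\Delta_b)(\rho)$ is $\epsilon_a\epsilon_b$ times the difference of two positive operators of trace $2$. Hence

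$$
\|(\Delta_a\otimes\Delta_b)(\rho)\|_2\le2\sqrt2\,\epsilon_a\epsilon_b\le\frac{2\sqrt2}9\mu^2<\frac{\mu^2}3 ,
$$

and the bracket also gives a separable operator. This is the third result.

**(III)** *If $\epsilon_a,\epsilon_b\le1/[6(2j+1)^2]$, then $(\Phi_a\otimes\Phi_b)(\rho)$ is separable for every spin state $\rho$.*

We next show that the order $j^{-2}$ is the best possible. Fix a large number $R$, independent of $j$, and give both particles the distribution (4) with $\eta=R^2/(2j)^2$. We will construct a state that remains distillable for all large $j$. The construction uses transitions that need rotations through nearly $\pi$, which are absent because $w\ge\eta$.

Put $r=2j\sqrt w$. By (4),

$$
(2j)^2\,dF_x=\frac1x\,\nu(r)\,dr,\qquad \nu(r)=\frac{2r^2-R^2}{\sqrt{r^2-R^2}},\qquad R<r<2j . \tag{10}
$$

A fixed rotation of the output does not affect entanglement. We may therefore replace $U$ by

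$$
V=e^{i\pi J_y}U=e^{i\varphi J_z}e^{i\tau J_y}e^{i\varphi J_z},\qquad \tau=\pi-\theta,\qquad \sin\frac\tau2=\frac r{2j}.
$$

Identify $|m\rangle$ with the function $e^{imu}/\sqrt{2\pi}$. A smooth function with $\psi(u+2\pi)=(-1)^{2j}\psi(u)$ then defines a vector $|\psi\rangle$ through its Fourier coefficients with $|m|\le j$. Limits are taken separately through integer and half-integer $j$.

Choose a smooth, even, nonzero function $b\ge0$ supported in $[-1,1]$, and set

$$
\psi_\pm(u)=b\Big(\frac{u\mp\pi/3}\sigma\Big)e^{-iRu/4}\quad(|u|<\pi),\qquad \sigma=R^{-2/3}. \tag{11}
$$

For signs $s,t=\pm$, let $a_{st}=\langle\bar\psi_s|V|\psi_t\rangle$, where the bar denotes the complex conjugate function. As $j\to\infty$, the uniformly bounded operators $J_y/j$ converge strongly to multiplication by $\sin u$, and $j\tau\to r$. At fixed $r$ and $\varphi$ it follows that

$$
a_{st}\to A_{st}(r,\varphi)=\int_{-\pi}^{\pi}\psi_s(u-\varphi)\,e^{ir\sin u}\,\psi_t(u+\varphi)\,du . \tag{12}
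$$

To integrate this limit over $r$ we need a bound uniform in $j$. Write $W=e^{i\tau J_y}=H^2$ with $H=e^{i\tau J_y/2}$. Then

$$
[J_z,W]=2\sin\tfrac\tau2\,HJ_xH,\qquad \{J_x,W\}=2\cos\tfrac\tau2\,HJ_xH,\qquad [J_y,W]=0 .
$$

These relations give

$$
e^{i\varphi}\sin\tfrac\tau2\,(J_+V+VJ_-)=\cos\tfrac\tau2\,[J_z,V]. \tag{13}
$$

Let $G(u_1,u_2)$ be smooth, with the periodicity above in each variable and with Fourier coefficients $\hat G$. Define

$$
a[G]=\sum_{|k|,|m|\le j}\hat G_{-k,m}V_{km}.
$$

Thus $a_{st}=a[\psi_s\otimes\psi_t]$ and $|a[G]|\le\sum|\hat G|$. The element $\langle k+1|J_+|k\rangle=\sqrt{D^2/4-(k+1/2)^2}$ differs from $D/2$ by at most $2(k+1/2)^2/D$. Summing (13) against $\hat G_{-k,m}$ therefore gives

$$
e^{i\varphi}\frac r{2j}\Big\{\frac D2\,a\big[(e^{iu_1}+e^{-iu_2})G\big]+O(j^{-1})\Big\}=\cos\tfrac\tau2\;a\big[i(\partial_1+\partial_2)G\big],
$$

where the constant in the error term depends only on $G$.

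On the support of $\psi_s\otimes\psi_t$, the sum $u_1+u_2$ stays away from $\pi$ modulo $2\pi$. We can thus divide by $e^{iu_1}+e^{-iu_2}$ there. For every smooth $G_0$ supported in that set we obtain

$$
|a[G_0]|\le\frac2r\,|a[G_1]|+O(j^{-2}),
$$

where $G_1$ is smooth, independent of $j$, and supported in the same set. Applying this twice and using $1\le R\le r\le2j$ gives $|a_{st}|\le c_Rr^{-2}$, with $c_R$ independent of $j$. By (10), (12) and dominated convergence,

$$
(2j)^2\,\mathbb E[a_{st}\bar a_{s't'}]\to I_{st,s't'}=\int_R^\infty\nu(r)\,dr\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,A_{st}\bar A_{s't'} . \tag{14}
$$

We estimate these integrals for large $R$. The integrand of (12) is a bump of width $O(\sigma)$ times an oscillating factor whose phase has derivative $r\cos u-R/2$. There are three cases.

- If $s\ne t$, then $u$ is within $\sigma$ of $0$ or $\pi$.
- If $s=t$ and $\varphi$ is near $\pi$, then $u$ is within $\sigma$ of $\pi+s\pi/3$.
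- If $s=t$ and $|\varphi|\le\sigma$, then $u$ is within $\sigma$ of $s\pi/3$.

In the first two cases $|r\cos u-R/2|\ge r/4$ for all $r\ge R$. In the third case the same holds for $r\ge4R$. Wherever it holds, repeated integration by parts gives $|A_{st}|\le c_K(\sigma r)^{-K}$ for every $K$, with $c_K$ independent of $R$. Since $\sigma R=R^{1/3}$, the Cauchy–Schwarz inequality yields

$$
I_{ss,ss}=O(R^2),\qquad I_{st,s't'}=O(R^{-\infty})\quad\text{if } s\ne t\text{ or }s'\ne t' . \tag{15}
$$

Here $O(R^{-\infty})$ means smaller than any power of $1/R$.

It remains to bound $I_{++,--}$ from below. Up to $O(R^{-\infty})$, only $|\varphi|\le\sigma$ contributes. In that range the substitution $u\to-u$ shows that $\bar A_{--}=A_{++}$. Also,

$$
A_{++}=e^{-i\pi R/6}\int B(v,\varphi)\,e^{i[r\sin(\pi/3+v)-Rv/2]}\,dv,\qquad B=b\Big(\frac{v-\varphi}\sigma\Big)b\Big(\frac{v+\varphi}\sigma\Big)\ge0 .
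$$

Write $A_{++}^2$ as a double integral over $v$ and $v'$. Integrate over $r$ first, with a convergence factor $e^{-\gamma r}$, and put

$$
S=\sin(\tfrac\pi3+v)+\sin(\tfrac\pi3+v')=\sqrt3+\tfrac12(v+v')+O(\sigma^2).
$$

The substitution $r=R\cosh y$ turns $\nu(r)\,dr$ into $R^2\cosh2y\,dy$. The integral representation and asymptotic expansion of the Bessel function $K_2$ [15] then give

$$
\lim_{\gamma\downarrow0}\int_R^\infty\nu(r)e^{-(\gamma-iS)r}dr=R^2K_2(-iRS)=R^{3/2}\sqrt{\frac\pi{2S}}\;e^{i(RS+\pi/4)}\big(1+O(R^{-1})\big),
$$

uniformly for $S$ near $\sqrt3$.

The remaining phase is $RS-R(v+v')/2=\sqrt3R+O(R^{-1/3})$, so there is no cancellation. The integral of $B(v,\varphi)B(v',\varphi)$ over $v,v',\varphi$ is a positive constant times $\sigma^3=R^{-2}$. Therefore

$$
|I_{++,--}|=(c_0+o(1))\,R^{-1/2},\qquad c_0>0 . \tag{16}
$$

Now take the input state proportional to $|\psi_+\rangle|\psi_+\rangle+|\psi_-\rangle|\psi_-\rangle$. Apply to each output spin a local filter proportional to $\sum_s|s\rangle\langle\bar\psi_s|$. Up to a positive factor, the resulting two-qubit operator is

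$$
\omega_{s_1s_2,\,s_1's_2'}=(2j)^4\sum_{t,t'}\mathbb E[a_{s_1t}\bar a_{s_1't'}]\;\mathbb E[a_{s_2t}\bar a_{s_2't'}].
$$

By (14)–(16), as $j\to\infty$ the entry $|\omega_{++,--}|$ tends to $(c_0^2+o(1))/R$. The entries $\omega_{+-,+-}$ and $\omega_{-+,-+}$ tend to limits that are $O(R^{-\infty})$. For one sufficiently large $R$ and all large $j$, we thus have

$$
|\omega_{++,--}|^2>\omega_{+-,+-}\,\omega_{-+,-+}. \tag{17}
$$

The partial transpose of $\omega$ is not positive, so the boosted state is distillable [12].

The distribution we used is the limit of wide packets seen by an observer with $\tanh^2(\xi/2)=1-\eta$, that is, with

$$
\cosh\xi=\frac{8j^2}{R^2}-1 .
$$

Inequality (17) is strict, and the channel depends continuously on $x$. So (17) also holds for this observer and all isotropic packets of sufficiently high energy, including sufficiently wide Gaussians.

These bounds can be combined into one statement. Call $\Gamma\ge1$ *sufficient* if every two-spin state becomes separable whenever $\cosh\xi\ge\Gamma$ and both isotropic packets are supported in $p_0/M\ge\Gamma$. Let $\Gamma_j$ be the infimum of the sufficient values.

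Under these conditions (5) gives $\epsilon\le4/(\Gamma+1)$, so $\Gamma=24D^2$ is sufficient by (III). The example above gives $\Gamma_j\ge8j^2/R^2-1$ for all large $j$. Since $\Gamma_j\ge1$ for the finitely many remaining spins, we arrive at the last result.

**(IV)** *There is a constant $c>0$ such that, for every spin $j\ge1/2$,*

$$
c\,j^2\le\Gamma_j\le24\,(2j+1)^2 . \tag{18}
$$

We close by comparing with the spin-$1/2$ literature. For $j=1/2$ the channel contracts the Bloch vector by $n=\mathbb E\,w$ across the boost and by $2n-1$ along it [6,7]. Integrating (4) gives the exact value of the parameter used in [4,5]:

$$
n=\mathbb E\Big[\frac{3-x^2}4+\frac{(1-x^2)^2}{4x}\,\mathrm{artanh}\,x\Big]. \tag{19}
$$

Since $F_x(w)<w$, we always have $n>1/2$. The ultrarelativistic value is $1/2$, and the value $n=0$ is never approached.

By the criterion of [8], two identical such channels make all states separable exactly when $2n^2+(2n-1)^2\le1$, that is, when $n\le2/3$. The conclusion of [5] therefore holds for wide packets. It fails for narrow ones, for which $n\ge1-\mathbb E\tanh^2(\delta/2)$ at every boost speed, in agreement with [3].

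For $j=1/2$, the facts that the limiting channel breaks entanglement and that finite boosts do not also follow from the qubit criterion used in [6]. The new content is (I)–(III) for all higher spins, the necessity of isotropy, and the growth law (18). The constants in (18) have not been optimized, and the exact value of $\Gamma_j$ for $j\ge1$ is left open.

**References**

[1] A. Peres and D. R. Terno, Rev. Mod. Phys. **76**, 93 (2004).

[2] A. Peres, P. F. Scudo and D. R. Terno, Phys. Rev. Lett. **88**, 230402 (2002).

[3] R. M. Gingrich and C. Adami, Phys. Rev. Lett. **89**, 270402 (2002).

[4] L. Lamata, M. A. Martin-Delgado and E. Solano, Phys. Rev. Lett. **97**, 250502 (2006).

[5] S. Moradi, *Degradation of entanglement in moving frames*, arXiv:1201.0505.

[6] M. V. Churilov, *Fixed-boost Wigner noise: strict trace-distance contraction without quantum degradability*, arXiv:2607.12994.

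[7] J. R. Hance and R. Campos Delgado, *Frame dependence of Kochen-Specker contextuality for relativistic spin systems*, arXiv:2610.00274.

[8] S. N. Filippov, T. Rybár and M. Ziman, Phys. Rev. A **85**, 012303 (2012).

[9] E. Castro-Ruiz and E. Nahmad-Achar, arXiv:1210.1889 and arXiv:1502.01080.

[10] D. A. Varshalovich, A. N. Moskalev and V. K. Khersonskii, *Quantum Theory of Angular Momentum* (World Scientific, 1988), Ch. 4.

[11] M. Horodecki, P. W. Shor and M. B. Ruskai, Rev. Math. Phys. **15**, 629 (2003).

[12] A. Peres, Phys. Rev. Lett. **77**, 1413 (1996); M. Horodecki, P. Horodecki and R. Horodecki, Phys. Rev. Lett. **78**, 574 (1997).

[13] S. N. Filippov and M. Ziman, Phys. Rev. A **88**, 032316 (2013); L. Lami and M. Huber, J. Math. Phys. **57**, 092201 (2016).

[14] L. Gurvits and H. Barnum, Phys. Rev. A **66**, 062311 (2002).

[15] *NIST Digital Library of Mathematical Functions*, Eqs. 10.32.9 and 10.40.2.
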